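\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\cC{\mathcal C}
\def\cP{\mathcal P}
\def\eps{\varepsilon}

\begin{document}
\title{Divergence of the Wigner--Kirkwood expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Wigner--Kirkwood expansion of the quantum Boltzmann density in powers of Planck's constant diverges at almost every position and temperature for every real analytic potential on $\RR^d$ other than a polynomial of degree at most two. We also find its exact Gevrey order: $1-2/m$ for a polynomial of degree $m$, and $1$ for all other potentials. No genericity or growth condition is imposed. Smooth, Coulomb and Lennard-Jones potentials are treated as well.
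\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The expansion of E.~Wigner \cite{Wi} and J.~G.~Kirkwood \cite{Ki} is the basic tool for computing quantum corrections to classical statistical mechanics. For the Hamiltonian $\mathcal H=-\frac{\hbar^2}{2}\Delta+V$ on $\RR^d$ at inverse temperature $\beta$, it reads
$$e^{-\beta\mathcal H}(x,x)\sim(2\pi\beta\hbar^2)^{-d/2}e^{-\beta V(x)}\sum_{k\ge0}W_k(x,\beta)\,\hbar^{2k}.$$
Here $W_0=1$, $W_1=\beta^3|\nabla V|^2/24-\beta^2\Delta V/12$, and each $W_k$ is a polynomial in $\beta$ and the derivatives of $V$ at $x$. The series is normally used as an asymptotic expansion. We ask for which potentials it converges. Two classical results bear on this question.

Mehler's formula (see \cite{Si}). If $V$ is quadratic, the kernel is an elementary function, and the series converges for small $\hbar$.

P.~Lelong's theorem \cite{Le}. A divergent power series in two variables can converge only along a set of lines through the origin whose slopes have capacity zero.

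The coefficients $W_k$ have been studied by many authors. Y.~Fujiwara, T.~A.~Osborn and S.~F.~J.~Wilk \cite{FOW}, and P.~Jizba and V.~Zatloukal \cite{JZ}, give formulas for them to all orders. S.~G.~Matinyan and B.~M\"uller \cite{MM} consider the corresponding expansion of the partition function. The closest results on convergence concern another arrangement of the same terms, the small time expansion at fixed $\hbar$. T.~Harg\'e \cite{Ha} proves its Borel summability for a class of entire potentials, and P.~Iliev \cite{Il} finds the potentials on the line for which it terminates. We know of no earlier description of the potentials with a convergent Wigner--Kirkwood series, even for $d=1$.

In this article we show that, among real analytic potentials on $\RR^d$, Mehler's case is the only one. For a polynomial of degree $m$ the coefficients $W_k$ grow, on the logarithmic scale, like $(k!)^{1-2/m}$. For every other potential they grow like $k!$ (for precise statements see Theorems 1.1, 1.2). Versions for smooth potentials and for potentials with singularities are Theorems 2.1, 2.2.

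Potential theory reduces the problem to finding large terms in the polynomials $W_k$. This step goes back to Lelong; we use it in the form given by B.~L.~Fridman and D.~Ma \cite{FM}. R.~P\'erez-Marco \cite{PM} applied it to families of normal forms, where one divergent example gives generic divergence. Here we need divergence for each individual potential, so we must rule out cancellation in a Gaussian integral of an arbitrary entire function. We do this by a rescaling of Wiman--Valiron type \cite{Hy}, taken with respect to a norm that singles out the real points. It leads either to a real function, where positivity applies, or to an exponential with non-isotropic exponent, where Laplace's method on Wiener space \cite{BA} applies.

Our results concern the density. They make no assertion about its integral over $x$, or about one prescribed temperature.

\section{On the growth of the Wigner--Kirkwood coefficients}

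For $z,w\in\CC^d$ let $z\cdot w=\sum z_iw_i$, and let $|z|$ be the Euclidean norm. Let $\cC$ be the space of continuous paths $\gamma:[0,1]\to\CC^d$ with the supremum norm $\|\gamma\|$. Let $H$ be the space of real absolutely continuous paths that vanish at $0$ and $1$ and satisfy $|\gamma|_H^2:=\int_0^1|\gamma'|^2<\infty$. Then $\|\gamma\|\le|\gamma|_H$. Let $b$ be the Brownian bridge in $\RR^d$; its covariance is $c(s,s')=\min(s,s')-ss'$. By Fernique's theorem there are $c_0>0$ and $C_0\ge1$ with
$$\EE\, e^{2c_0\|b\|^2}<\infty,\qquad \EE\|b\|^{2k}\le(C_0k)^k\quad(k\ge1).$$

For a function $g$ put $F_g(\gamma)=\int_0^1g(\gamma(s))\,ds$. If $G$ is holomorphic near $0$ in $\cC$, let $[G]_\nu$ be its homogeneous part of degree $\nu$. The Cauchy estimate is
\begin{equation}\label{cauchy}
|[G]_\nu(\gamma)|\le(\|\gamma\|/R)^\nu\sup_{\|\gamma_1\|\le R}|G(\gamma_1)|.
\end{equation}
Set $m_{r,k}(g)=\EE\,[F_g^r]_{2k}(b)$; parts of odd degree have expectation zero. By Wick's formula,
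\begin{equation}\label{wick}
m_{r,k}(g)=\frac1{k!}\int_{[0,1]^r}\Big(\frac12\sum_{i,l=1}^rc(s_i,s_l)\nabla_{z^i}\cdot\nabla_{z^l}\Big)^k\prod_{i=1}^r g(z^i)\Big|_{z^1=\dots=z^r=0}\,ds.
\end{equation}
This makes sense for smooth $g$ too. Write $V_x(z)=V(x+z)$. Then
\begin{equation}\label{first}
m_{1,k}(V_x)=\frac{k!}{2^k(2k+1)!}\,\Delta^kV(x).
\end{equation}

The Feynman--Kac formula \cite{Si} expresses $e^{-\beta\mathcal H}(x,x)$ as $(2\pi\beta\hbar^2)^{-d/2}\,\EE\exp(-\beta F_{V_x}(\hbar\sqrt\beta\,b))$. Its formal expansion in $\hbar$ is the Wigner--Kirkwood series. Thus $W_k=\beta^kw_k$, where
\begin{equation}\label{wk}
w_k(x,\beta)=\sum_{r=0}^{2k}\frac{(-\beta)^r}{r!}m_{r,k}(V_x-V(x))
=e^{\beta V(x)}\sum_{r=0}^\infty\frac{(-\beta)^r}{r!}m_{r,k}(V_x).
\end{equation}
We take (\ref{wk}) as the definition, so that no condition on $V$ at infinity is needed. The \emph{Gevrey order} of the series at $(x,\beta)$ is
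$$\sigma(x,\beta)=\limsup_{k\to\infty}\frac{\log|w_k(x,\beta)|}{k\log k}.$$
If $\beta>0$ and $\sigma(x,\beta)>0$, the series diverges for every $\hbar\ne0$.

Our main results are the following.

\begin{Theorem}\label{T1}
Let $V:\RR^d\to\RR$ be real analytic and not a polynomial. Then $\sigma(x,\beta)=1$ for all $(x,\beta)\in\RR^d\times(0,\infty)$ outside a pluripolar subset of $\CC^{d+1}$. In particular, this holds almost everywhere.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $V$ be a real polynomial of degree $m\ge1$, and let $x\in\RR^d$. Then $\sigma(x,\beta)\le1-2/m$ for all $\beta$, with equality outside a countable union of compact sets of capacity zero.
\end{Theorem}

Section 3 contains examples concerning the hypotheses. We begin with the upper bounds and some auxiliary results.

Suppose $V_x$ is holomorphic near the ball $|z|\le\delta$, and $|V_x-V(x)|\le M$ there. By (\ref{cauchy}) and (\ref{wk}),
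\begin{equation}\label{upper}
|w_k(x,\beta)|\le(C_0k/\delta^2)^k\sum_{r\ge r_k}\frac{(M|\beta|)^r}{r!}.
\end{equation}
Here $r_k=0$ in general. For a polynomial of degree $m$ we may take $r_k=\lceil2k/m\rceil$, since $F_{V_x-V(x)}^r$ has degree at most $mr$.

\begin{Lemma}[Bernstein inequality; see {\cite[Lemma 1.4]{FM}}]\label{bern}
For each compact $E\subset\CC$ of positive capacity there is $C\ge1$ with the following property. If $P$ is a polynomial of degree at most $\nu$, then all its coefficients are at most $C^\nu\max_E|P|$ in modulus.
\end{Lemma}

We shall also use the theorems of Schilder and Varadhan \cite{DZ} in the following form. Fix $\tau>0$ and put $\eps=\sqrt{\tau/r}$. Let $G\ge0$ be continuous on the real paths and bounded on a set $S$ of real paths. Then, as $r\to\infty$, the quantity
\begin{equation}\label{ldp}
\big(\EE[G(\eps b)^r;\ \eps b\in S]\big)^{1/r}
\end{equation}
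has upper limit at most $\sup_{\gamma\in S\cap H}G(\gamma)e^{-|\gamma|_H^2/2\tau}$ if $S$ is closed. It has lower limit at least this supremum if $S$ is open.

For a positive integer $n$, let $\cP_n$ be the class of entire functions $g$ on $\CC^d$ with the following property: for every $x\in\CC^d$ and $\eta>0$,
$$|m_{r,k}(g_x)|\le\eta^kk!\qquad\text{for all large $k$ and all }1\le r\le k/n .$$
Let $a,\mu\in\CC$, and let $O$ be a complex orthogonal matrix. By (\ref{wick}), replacing $g(z)$ by $a\,g(\mu Oz)$ multiplies $m_{r,k}(g)$ by $a^r\mu^{2k}$. Hence $\cP_n$ is stable under these substitutions, as well as under translations. The next four lemmas show that a member of $\cP_n$ which is real on $\RR^d$ is a polynomial.

A \emph{shift} is a $C^2$ path $h$ in $\CC^d$ with $h(0)=h(1)=0$. For a shift $h$ and $\gamma\in\cC$ put $\langle h,\gamma\rangle=-\int_0^1h''\cdot\gamma$. Given $\tau$ and $R$, and with $\eps=\sqrt{\tau/r}$, define
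$$\mathcal E=\exp\Big(-\frac r\tau\big(\langle h,\eps b\rangle+\tfrac12\langle h,h\rangle\big)\Big),\qquad
J_r(g,h)=\EE\big[F_g(h+\eps b)^r\,\mathcal E;\ \|\eps b\|\le R/2\big].$$

\begin{Lemma}\label{bound}
Let $n,\tau,L\ge1$. The following holds for all sufficiently large integers $N$, with $R=N/6$. If $g\in\cP_n$, if $|g(z)|\le2e^{3|z|}$ for $|z|\le2R$, and if $h$ is a shift with $|h|_H\le L$, then
$$\limsup_{r\to\infty}|J_r(g,h)|^{1/r}\le2e^3(C_0n\tau)^n .$$
\end{Lemma}

\begin{proof}
Take $N\ge n$ and $R\ge2L$. Let $P_r=\sum_{\nu\le2Nr}[F_g^r]_\nu$, so that
$$\EE P_r(\eps b)=\sum_{k\le Nr}m_{r,k}(g)(\tau/r)^k.$$
By (\ref{cauchy}) on the unit ball, each term with $k\le nr$ is at most $(2e^3)^r(C_0n\tau)^{nr}$ in modulus. By the definition of $\cP_n$ with $\eta=1/(N\tau)$, the other terms are at most $1$ when $r$ is large. It therefore suffices to show that $\EE P_r(\eps b)-J_r(g,h)$ is bounded as $r\to\infty$.

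The Cameron--Martin formula gives $\EE P_r(\eps b)=\EE[P_r(h+\eps b)\mathcal E]$ for real $h$. Since $P_r$ is a polynomial, both sides are entire along complex lines of shifts, so the formula holds for complex $h$ too. A Gaussian computation gives $\EE|\mathcal E|^2=\exp(r|h|_H^2/\tau)\le e^{rL^2/\tau}$.

Put $\gamma=h+\eps b$. If $\|\eps b\|\le R/2$, then $\|\gamma\|\le R$. Applying (\ref{cauchy}) on the ball of radius $2R$, we get
$$|P_r(\gamma)-F_g(\gamma)^r|\le(2e^{6R})^r4^{-Nr}=\big(2(e/4)^N\big)^r.$$
If $\|\eps b\|>R/2$, then $\|\gamma\|\le2\|\eps b\|$. Applying (\ref{cauchy}) on the ball of radius $R$, and using $u^\nu\le e^{\nu u}$, we get
$$|P_r(\gamma)|\le(2Nr+1)(2e^{3R})^re^{12r\|\gamma\|}\le(2Nr+1)\,2^re^{30r\|\eps b\|}.$$
Since $60r\|\eps b\|\le c_0\|b\|^2+900r\tau/c_0$,
$$\EE\big[e^{60r\|\eps b\|};\ \|\eps b\|>R/2\big]\le\exp\Big(\frac{900r\tau}{c_0}-\frac{c_0rR^2}{4\tau}\Big)\EE\, e^{2c_0\|b\|^2}.$$
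By the Cauchy--Schwarz inequality, both contributions to $\EE P_r(\eps b)-J_r(g,h)$ tend to zero once $N$ is large in terms of $\tau$ and $L$.
\end{proof}

\begin{Lemma}\label{rescale}
Suppose that $V\in\cP_n$ is real on $\RR^d$ and is not a polynomial. Then there are $g_j\in\cP_n$, converging locally uniformly on $\CC^d$ to a function $g_0$, such that one of the following holds.
\begin{enumerate}
\item[(i)] $g_0(z)=e^{z_1}$.
\item[(ii)] All $g_j$ are real on $\RR^d$, $g_0\not\equiv0$, and $|g_0(x+iy)|\le e^{p\cdot x+2|y|}$ for some unit vector $p\in\RR^d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\rho(z)=|z|+2|\operatorname{Im}z|$. Fix $j\ge1$. For $T>1$ put $\psi(s)=js+1/(T-s)$, and consider
$$\log|V(z)|-\psi(\log\rho(z)),\qquad1\le\rho(z)<e^T.$$
This function tends to $-\infty$ as $\rho(z)\to e^T$. By Liouville's theorem, $|V|/\rho^j$ is unbounded at infinity. So we can choose $T$ for which the maximum is attained at a point $z_j=x_j+iy_j$ with $s_j:=\log\rho(z_j)\ge1$.

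Let $N_j=\psi'(s_j)\ge j$ and $\eps_j=\rho(z_j)/N_j$. We have $T-s_j\ge N_j^{-1/2}$. Hence for $u=O(1/N_j)$,
$$\psi(s_j+u)=\psi(s_j)+N_ju+O(N_j^{-1/2}).$$
By maximality and the inequality $\log(1+u)\le u$, we have, uniformly for bounded $z$,
\begin{equation}\label{wv}
\log\Big|\frac{V(z_j+\eps_jz)}{V(z_j)}\Big|\le\frac{\rho(z_j+\eps_jz)-\rho(z_j)}{\eps_j}+o(1).
\end{equation}
Note that $|z_j|/\eps_j\ge N_j/3\to\infty$. Passing to a subsequence, we assume that $z_j/|z_j|\to p+iq$ with $p,q\in\RR^d$, and that one of the following two cases occurs.

Case (i). $|y_j|/\eps_j\to\infty$ and $y_j/|y_j|\to v$. Then $q=|q|v$. At $z=x+iy$, the right side of (\ref{wv}) tends to
$$p\cdot x+(q+2v)\cdot y=\operatorname{Re}\,\xi\cdot z,\qquad\xi=p-i(q+2v).$$
By Montel's and Liouville's theorems, $V(z_j+\eps_jz)/V(z_j)\to e^{\xi\cdot z}$. Now $\operatorname{Re}\,\xi\cdot\xi=|p|^2-(|q|+2)^2<0$, so $\xi\cdot\xi\ne0$. Hence there are a number $\mu$ and a complex orthogonal $O$ with $\xi\cdot\mu Oz=z_1$. This substitution gives (i).

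Case (ii). $y_j/\eps_j\to y_*\in\RR^d$. Then $q=0$ and $|p|=1$. The functions $g_j(z)=V(x_j+\eps_jz)/|V(z_j)|$ are real on $\RR^d$. Applying (\ref{wv}) at $z-iy_j/\eps_j$ gives $\log|g_j(x+iy)|\le p\cdot x+2|y|+o(1)$. A subsequence converges to a function $g_0$ with $|g_0(iy_*)|=1$. This gives (ii).
\end{proof}

\begin{Lemma}\label{real}
No sequence in $\cP_n$ has the properties in Lemma \ref{rescale}(ii).
\end{Lemma}

\begin{proof}
Suppose that $(g_j)$ does. Choose $a\in\RR^d$ with $g_0(a)\ne0$. For large $\lambda>0$ put $f_j(z)=e^\lambda g_j(z-\lambda p)$, $j\ge0$. Then $f_j\in\cP_n$ for $j\ge1$, and $|f_0(z)|\le e^{3|z|}$.

Let $\gamma\in H$ move linearly from $0$ to $a+\lambda p$ in time $1/3$, rest there for time $1/3$, and return linearly. Then $|\gamma|_H^2=6|a+\lambda p|^2\le8\lambda^2$, and
$$e^{-\lambda}F_{f_0}(\gamma)=\tfrac13g_0(a)+\tfrac23\int_0^1g_0\big(ua-(1-u)\lambda p\big)\,du=\tfrac13g_0(a)+O(1/\lambda).$$

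Take $\tau=\lambda^2$, $h=0$, and $R>2\|\gamma\|$ as in Lemma \ref{bound}. That lemma applies to $f_j$ for large $j$. For even $r$ the integrand in $J_r(f_j,0)$ is nonnegative. So the lower bound for (\ref{ldp}) yields
$$e^{-4}|F_{f_j}(\gamma)|\le2e^3(C_0n\lambda^2)^n.$$
Letting $j\to\infty$, we find that $e^\lambda=O(\lambda^{2n})$ as $\lambda\to\infty$, which is absurd.
\end{proof}

\begin{Lemma}\label{expo}
The function $g_0(z)=e^{z_1}$ is not a locally uniform limit of members of $\cP_n$.
\end{Lemma}

\begin{proof}
Suppose that $g_j\in\cP_n$ and $g_j\to g_0$. Write $F_j=F_{g_j}$. Fix $\tau\ge1$ so large that
\begin{equation}\label{tau}
e^{\tau/12}/3>2e^3(C_0n\tau)^n.
\end{equation}

\emph{The real saddle point.} Let $\Phi(\gamma)=\log F_0(\gamma)-|\gamma|_H^2/2\tau$ for $\gamma\in H$. This functional is weakly upper semicontinuous and tends to $-\infty$ at infinity, so it has a maximizer $h_0$. Testing with a path as in Lemma \ref{real}, resting at $(\tau/6,0,\dots,0)$, gives $\Phi(h_0)\ge\tau/12-\log3$.

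Any maximizer has the form $(u,0,\dots,0)$, where
$$-u''=\tau e^u\Big/\int_0^1e^u,\qquad u(0)=u(1)=0 .$$
Integrating this equation from the point where $u$ is largest, and using the boundary conditions, we get $u(s)=\mathrm{const}-2\log\cosh\alpha(s-\frac12)$ with $\alpha>0$. Also $\tau=-\int_0^1u''=4\alpha\tanh(\alpha/2)$, which determines $\alpha$. Thus $h_0$ is unique.

Let $Q$ be the second differential of $\log F_0$ at $h_0$. For a real path $\gamma$, the number $Q(\gamma)$ is the variance of $\gamma_1$ with respect to $e^u\,ds/\int e^u$. That is,
$$\tau Q(\gamma)=\min_{a\in\RR}\int_0^1\frac{2\alpha^2(\gamma_1-a)^2}{\cosh^2\alpha(s-\frac12)}\,ds .$$
For $\gamma\in H$, extend $\gamma_1$ by zero to $\RR$ and regard it as a function $\phi$ of $v=\tanh\alpha(s-\frac12)$. The expansion in Legendre polynomials gives
$$\tau Q(\gamma)\le2\alpha\min_a\int_{-1}^1(\phi-a)^2dv\le\alpha\int_{-1}^1(1-v^2)\phi'^2\,dv=\int_0^1\gamma_1'^2\,ds.$$
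The second inequality is strict unless $\phi$ is affine, that is, unless $\gamma_1=0$. Since $Q$ is a compact form on $H$, there is $\theta<1$ with
\begin{equation}\label{gap}
0\le\tau Q(\gamma)\le\theta|\gamma|_H^2,\qquad\gamma\in H.
\end{equation}
Diagonalizing $Q$ on $H$, we can write $\tau Q(b)=\sum\theta_iZ_i^2$, with independent standard normal $Z_i$, $0\le\theta_i\le\theta$ and $\sum\theta_i<\infty$. By H\"older's inequality and Fernique's theorem, there is $\kappa>0$ such that
$$Y:=\exp\big(\tau Q(b)/2+\tau\kappa\|b\|^2\big)$$
is integrable.

\emph{The complex saddle points.} For $h$ near $h_0$ in $\cC$ put
$$\Theta_j(h)(s)=h(s)-\frac{\tau}{F_j(h)}\int_0^1c(s,s')\nabla g_j(h(s'))\,ds'.$$
Then $\Theta_0(h_0)=0$, and $D\Theta_0(h_0)$ is a real operator of the form identity minus compact. A real element $\gamma$ of its kernel lies in $H$ and satisfies $|\gamma|_H^2=\tau Q(\gamma)$, so $\gamma=0$ by (\ref{gap}). Thus $D\Theta_0(h_0)$ is invertible.

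The holomorphic maps $\Theta_j$ converge to $\Theta_0$ uniformly near $h_0$, and hence so do their derivatives. By the contraction principle, $\Theta_j$ has a zero $h_j$ for large $j$, and $h_j\to h_0$. Each $h_j$ is a shift, and
\begin{equation}\label{euler}
-h_j''=\tau\nabla g_j(h_j)/F_j(h_j).
\end{equation}
In particular, $h_j\to h_0$ in $C^2$.

Take $R$ as in Lemma \ref{bound} with $L=|h_0|_H+1$. That lemma applies to $(g_j,h_j)$ for large $j$. Put
$$A_j=F_j(h_j)e^{-\langle h_j,h_j\rangle/2\tau},\qquad
G_j(\gamma)=\frac{F_j(h_j+\gamma)}{F_j(h_j)}\,e^{-\langle h_j,\gamma\rangle/\tau}.$$
Then $A_j\to e^{\Phi(h_0)}$, $G_j\to G_0$ uniformly on bounded subsets of $\cC$, and
\begin{equation}\label{factor}
J_r(g_j,h_j)=A_j^r\;\EE\big[G_j(\eps b)^r;\ \|\eps b\|\le R/2\big].
\end{equation}

\emph{Laplace's method.} We have $G_j(0)=1$, and $DG_j(0)=0$ by (\ref{euler}). By the Cauchy estimates, $\log G_j(\gamma)=Q_j(\gamma)/2+O(\|\gamma\|^3)$ uniformly in large $j$, where the quadratic forms $Q_j$ converge to $Q$ in norm. Hence there is $\delta\in(0,R/2)$ such that $|G_j(\eps b)|^r\le Y$ whenever $\|\eps b\|<\delta$ and $j$ is large. By dominated convergence,
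$$\lim_{r\to\infty}\EE\big[G_j(\eps b)^r;\ \|\eps b\|<\delta\big]=\EE\, e^{\tau Q_j(b)/2}.$$
Again by dominated convergence, the right side tends to $\EE\, e^{\tau Q(b)/2}\ge1$ as $j\to\infty$. So it is nonzero for large $j$.

Let $S$ be the set of real paths with $\delta\le\|\gamma\|\le R/2$. For $\gamma\in H$,
$$G_0(\gamma)e^{-|\gamma|_H^2/2\tau}=e^{\Phi(h_0+\gamma)-\Phi(h_0)}.$$
The maximizer $h_0$ is unique, and closed balls of $H$ are compact in $\cC$. Hence the supremum of this expression over $S\cap H$ is less than $1$. The same is then true with $|G_j|$ in place of $G_0$, for large $j$. By the upper bound for (\ref{ldp}), the contribution of $S$ to the expectation in (\ref{factor}) tends to zero.

It follows that $|J_r(g_j,h_j)|^{1/r}\to|A_j|$ for each large $j$. Lemma \ref{bound} now gives $e^{\Phi(h_0)}\le2e^3(C_0n\tau)^n$, contrary to (\ref{tau}).
\end{proof}

\noindent{\it Proof of Theorem \ref{T1}.}
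Extend $V$ holomorphically to a connected neighborhood $\Omega$ of $\RR^d$. For $k\ge2$, the functions $\log|w_k|/(k\log k)$ are plurisubharmonic or identically $-\infty$ on $\Omega\times\CC$. By (\ref{upper}) they are at most $1+o(1)$, locally uniformly. Therefore the upper semicontinuous regularization $\sigma^*$ of $\sigma$ is plurisubharmonic or identically $-\infty$, and $\sigma^*\le1$. By the theorem of Bedford and Taylor, $\sigma=\sigma^*$ outside a pluripolar set (see \cite{Kl}). If $\sigma^*=1$ at some point, then $\sigma^*\equiv1$ by the maximum principle, and we are done.

Suppose then that $\sigma^*<1$ everywhere, and let $K\subset\Omega$ be compact. By Hartogs' lemma there are $t\in(0,1)$ and $C$ such that $|w_k|\le C(k!)^t$ on $K\times\{|\beta|=1\}$. The Cauchy estimates applied to the second series in (\ref{wk}) give
\begin{equation}\label{mom}
|m_{r,k}(V_x)|\le C'\,r!\,(k!)^t,\qquad x\in K,\quad r,k\ge1.
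\end{equation}

We first show that $V$ is entire, by a device from the theory of polyharmonic functions \cite{ACL}. By (\ref{first}) and (\ref{mom}) with $r=1$, the series
\begin{equation}\label{harm}
U(s,x)=\sum_{k\ge0}\frac{(-1)^ks^{2k}}{(2k)!}\,\Delta^kV(x)
\end{equation}
converges locally uniformly on $\RR^{d+1}$. The Laplacians in $(s,x)$ of its partial sums tend to zero locally uniformly. So $U$ is harmonic on all of $\RR^{d+1}$, and hence extends to an entire function. The same is true of $V=U(0,\cdot)$.

We can now take $\Omega=\CC^d$. A plurisubharmonic function bounded above on $\CC^{d+1}$ is constant, so $\sigma^*$ is a constant less than $1$. Hence (\ref{mom}) holds on all compact sets with the same $t<1$. Choose $n$ with $t+1/n<1$. Since $r!\le(k!)^{1/n}$ for $r\le k/n$, we conclude that $V\in\cP_n$. This contradicts Lemmas \ref{rescale}, \ref{real} and \ref{expo}. \qed

\medskip
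\noindent{\it Proof of Theorem \ref{T2}.}
The upper bound follows from (\ref{upper}). Let $f$ be the homogeneous part of $V$ of degree $m$. For even $r$ and $k=mr/2$, the coefficient of $\beta^r$ in $w_k(x,\cdot)$ is $\EE F_f(b)^r/r!$.

Choose $h(s)=v\sin\pi s$ with $v\in\RR^d$, $f(v)\ne0$ and $|h|_H=1$. Then $a:=F_f(h)\ne0$. Write $b=Zh+b'$, where $Z$ is standard normal and independent of $b'$. Given $b'$, the quantity $F_f(b)^{r/2}$ is a polynomial in $Z$ of degree $k$ with leading coefficient $a^{r/2}$. Projecting on the $k$th Hermite polynomial, we obtain $\EE F_f(b)^r\ge a^rk!$. So the coefficient in question is at least $c^k(k!)^{1-2/m}$ for some $c>0$.

The set of $\beta$ with $\sigma(x,\beta)<1-2/m$ is the union of the compact sets
$$E_j=\{\beta:\ |\beta|\le j,\ \ |w_k(x,\beta)|\le j^k(k!)^{1-2/m-1/j}\text{ for all }k\ge1\}.$$
The polynomial $w_k(x,\cdot)$ has degree at most $2k$. If some $E_j$ had positive capacity, Lemma \ref{bern} would bound all its coefficients by $C^{2k}j^k(k!)^{1-2/m-1/j}$. This contradicts the lower bound just obtained. \qed

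\begin{Corollary}
For a real analytic $V:\RR^d\to\RR$ the following are equivalent.
\begin{enumerate}
\item[(a)] $V$ is a polynomial of degree at most two.
\item[(b)] The Wigner--Kirkwood series has positive radius of convergence at every $(x,\beta)\in\RR^d\times(0,\infty)$.
\item[(c)] It has positive radius of convergence on a set of positive measure.
\item[(d)] $\sigma(x,\beta)<1/3$ on a set of positive measure.
\end{enumerate}
\end{Corollary}

\begin{proof}
By (\ref{upper}), (a) implies (b). Clearly (b) implies (c), and (c) implies (d). Sets of capacity zero have zero length, so (d) implies (a) by Theorems \ref{T1} and \ref{T2} and Fubini's theorem.
\end{proof}

\section{Smooth potentials and potentials with singularities}

Analyticity need not be assumed if the bounds on $W_k$ are locally uniform in $x$.

\begin{Theorem}\label{T3}
Let $V:\RR^d\to\RR$ be $C^\infty$, let $0\le t<1$, and let $E\subset(0,\infty)$ be a compact set of positive capacity. Suppose that for each $\beta\in E$ and each closed ball $K$ there is $C$ with
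$$\max_{x\in K}|W_k(x,\beta)|\le C^k(k!)^t,\qquad k\ge1.$$
Then $V$ is a polynomial of degree at most $2/(1-t)$.
\end{Theorem}

\begin{proof}
Fix $K$. The set $E$ is the union of the compact sets
$$\{\beta\in E:\ \max_K|w_k(\cdot,\beta)|\le j^k(k!)^t\text{ for all }k\ge1\},\qquad j\ge1,$$
so one of them has positive capacity. The coefficient of $\beta$ in $w_k(x,\cdot)$ is $-m_{1,k}(V_x)$. By Lemma \ref{bern}, $|m_{1,k}(V_x)|\le C^k(k!)^t$ on $K$, with a new constant $C$. As before, (\ref{harm}) defines a harmonic function on $\RR^{d+1}$, so $V$ is real analytic.

The set $\RR^d\times E$ is not pluripolar, and $\sigma\le t$ on it. By Theorem \ref{T1}, $V$ is a polynomial. By Theorem \ref{T2}, either $V$ is constant or its degree $m$ satisfies $1-2/m\le t$.
\end{proof}

\begin{Theorem}\label{T4}
Let $V$ be a real-valued analytic function on a domain $D\subset\RR^d$, and not the restriction of a polynomial. Suppose that one of the following holds:
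\begin{enumerate}
\item[(i)] $d=1$;
\item[(ii)] $V$ is harmonic;
\item[(iii)] $\limsup_k|\Delta^kV(x)/(2k)!|^{1/k}>0$ for some $x\in D$.
\end{enumerate}
Then $\sigma(x,\beta)=1$ on $D\times(0,\infty)$ outside a pluripolar set.
\end{Theorem}

\begin{proof}
Suppose not. The proof of Theorem \ref{T1} up to (\ref{mom}) applies on a connected complex neighborhood $\Omega$ of $D$. By (\ref{first}), it gives $|\Delta^kV|\le C^k(k!)^{1+t}$, with $t<1$, on each compact subset of $\Omega$. This excludes (iii).

In case (i) the Cauchy estimates give the same bound for the derivatives of odd order. So the Taylor series of $V$ is entire. In case (ii), formula (\ref{wick}) gives
$$m_{2,k}(V_x)=\frac{2\,k!}{(2k+2)!}\sum_{i_1,\dots,i_k}\big(\partial_{i_1}\cdots\partial_{i_k}V(x)\big)^2,\qquad x\in D.$$
By (\ref{mom}), the derivatives of order $k$ at $x$ are at most $C^k(k!)^{(1+t)/2}$, and again the Taylor series is entire. In both cases $V$ extends to a real analytic function on $\RR^d$, and Theorem \ref{T1} gives a contradiction.
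\end{proof}

\noindent{\bf Remark.} For $d\ge2$ we do not know whether Theorem \ref{T4} holds with none of (i)--(iii) assumed. What is missing is a proof that (\ref{mom}) forces $V$ to be entire.

\section{Examples}

The first three examples show the limits of Theorem \ref{T1}. The last one applies Theorem \ref{T4}.

\begin{Example}
The potential must be real. Let $d=2$ and $V(x)=f(x_1+ix_2)$, with $f$ any entire function. Every operator $\nabla_{z^i}\cdot\nabla_{z^l}$ in (\ref{wick}) annihilates the product, so $W_k=0$ for all $k\ge1$. \qed
\end{Example}

\begin{Example}
Analyticity cannot be replaced by smoothness. If a nonzero smooth $V$ vanishes on an open ball, then $W_k(x,\beta)=0$ for $k\ge1$, all $x$ in the ball and all $\beta$. \qed
\end{Example}

\begin{Example}
The conclusion cannot be strengthened to $|W_k|\ge c^kk!$ for infinitely many $k$. Let $V$ be entire, for instance $V(x)=\cos x_1$. Then $\delta$ in (\ref{upper}) is arbitrary, so $(|W_k|/k!)^{1/k}\to0$ everywhere. Thus the Borel transform of the series in $\hbar^2$ is entire, although the Gevrey order is $1$ almost everywhere. \qed
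\end{Example}

\begin{Example}
The Coulomb energy $\sum_{i<l}e_ie_l/|x^i-x^l|$ of $N\ge2$ charged particles in $\RR^3$ is harmonic off the collision set, so it satisfies (ii). In $\RR^3$ one has
$$\Delta^k|x|^{-a}=\frac{(a+2k-2)!}{(a-2)!}\,|x|^{-a-2k}$$
for integers $a\ge2$, so the Lennard-Jones potential $|x|^{-12}-|x|^{-6}$ satisfies (iii). For both potentials the series has Gevrey order $1$ at almost every position and temperature. \qed
\end{Example}

\end{document}
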